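\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Mod}{\mathbf{Mod}_R}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pres}[2]{\langle #1 \mid #2 \rangle}
\newcommand{\bA}{{!A}}

\title{Cofree Exponentials for Modules over $\Sigma$-Semirings\\
by Generators and Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several models of linear logic can be realised inside categories of modules
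over $\Sigma$-semirings, whose countable sums are only partially defined.
Tsukada and Asada showed that every such category is locally
$\aleph_1$-presentable and symmetric monoidal closed, and has cofree
cocommutative comonoids. Their proof passes through essentially algebraic
theories and a general theorem on comonoids in locally presentable categories.
This paper gives a short proof of the whole statement from the definitions.
Its one tool is the presentation of a module by generators and relations,
which yields colimits, tensor products and the exponential alike.
The generators of the exponential are the trees obtained by copying an element
of a comonoid again and again. This construction does not use local
presentability.
\end{abstract}

\section{Introduction}

A \emph{comonoid} is a module whose elements can be discarded and copied.
Copying an element $c$ produces a tensor, which one expands as
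\begin{equation}\label{eq:sweedler}
  \delta(c) \;=\; \sum_i c'_i \otimes c''_i .
\end{equation}
A symmetric monoidal closed category with finite products is a
\emph{Lafont model} of intuitionistic linear logic if every object $A$ has a
cofree cocommutative comonoid $\bA$ (see \cite{Mellies}).

Tsukada and Asada~\cite{TA} obtained one such model from each
\emph{$\Sigma$-semiring} $R$. For suitable $R$, the category $\Mod$ of
$R$-modules contains the countable coherence spaces, the countable finiteness
spaces or the probabilistic coherence spaces. Their main theorem
\cite[Section~4.1]{TA} states that $\Mod$ is always locally
$\aleph_1$-presentable and symmetric monoidal closed, and is a Lafont model.

We give a simpler proof of this theorem (Theorem~\ref{thm:main}), with no
restriction on $R$. Beyond the vocabulary of categories, the proof assumes
nothing from the literature.

\subsection{The route through accessible categories}

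The proof in \cite{TA} has three stages. The module axioms are first viewed as
an infinitary partial Horn theory and rewritten as an essentially algebraic
theory, so that \cite[Theorem~3.36]{AR} gives local presentability.
Presentations of modules, and hence tensor products, are then obtained from
initial models. Finally the exponential is supplied by a theorem of
Barr~\cite{Barr91} and Porst~\cite{Porst}.

The last stage is short only because the work is done in the theorem it quotes.
One has to show that the category of comonoids is accessible, so that all
comonoids are built from a set of small ones, and then to apply an adjoint
functor theorem.

\subsection{Trees as generators}

The module $\bA$ ought to be the colimit of all comonoids $C$ equipped with a
linear map to $A$. The obvious presentation of this colimit has a generator for
every element of every $C$, and these form a proper class.

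We replace each element by a name. Choose an expansion \eqref{eq:sweedler} of
$c$, then of every $c'_i$ and $c''_i$, and so on. Label each element that occurs
by its counit in $R$ and its image in $A$. The result is a countably branching
tree labelled in $R\times A$, and such trees form a set, however large $C$ may
be. We take these trees as generators, and impose every linear relation that
holds in some $C$ and every identification made by some morphism.

Two difficulties might be expected: expansions are not unique, and the sum that
should define the comultiplication of a tree might be undefined. The first
disappears because the identity morphism relates any two choices. The second
disappears because that sum is the image, under a linear map, of a sum already
defined in $C\otimes C$. We never need to find small subcomonoids, or to know
whether $\otimes$ preserves injections.

\subsection{Related work}

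$\Sigma$-monoids are due to Haghverdi~\cite{Haghverdi}. Their tensor product
was obtained by Hoshino~\cite{Hoshino}, and its presentation in
Section~\ref{sec:tensor} is the one in \cite{TA}. Andr\'es-Mart\'inez and
Heunen~\cite{AH} treat several variants of $\Sigma$-monoids. They also derive
local presentability from essentially algebraic theories, and they describe
directed colimits as we do in Section~\ref{sec:lp}. Our construction of
presented modules is the classical product argument behind Freyd's adjoint
functor theorem \cite[V.6]{MacLane}. Thus the material before
Section~\ref{sec:exp} is standard in method. It is written out so that the proof
is complete.

Cofree coalgebras over an ordinary commutative ring were obtained by
Barr~\cite{Barr74} from a size bound on subcoalgebras and the special adjoint
functor theorem. The work closest to Section~\ref{sec:exp} is that of
Goto~\cite{Goto}, who uses the same labelled trees over a commutative ring and
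traces the idea to Fox~\cite{Fox}. Goto interprets the trees in a module of
homomorphisms, justifies the comultiplication by an injectivity statement about
tensor products, and then cuts out the part satisfying the comonoid laws.
Quotients of sets of trees also describe terminal coalgebras of set
functors~\cite{GS,AMV}. Our contribution is to use the trees as formal
generators, subject to the relations coming from all comonoids, which makes
both of Goto's further steps unnecessary. The concluding step is the familiar
recognition of a terminal object as a colimit of the identity functor (dual to
\cite[X.1]{MacLane}).

Other approaches to the cofree exponential carry extra hypotheses. The formula
of Melli\`es, Tabareau and Tasson~\cite{MTT} needs $\otimes$ to preserve certain
limits. The criterion of Geoffroy, Tasson and Walch~\cite{GTW} applies to an
exponential that is already given and satisfies a joint monicity condition.

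\section{$\Sigma$-Monoids, Semirings and Modules}

This section fixes the definitions and records three elementary ways of making
modules. We work in ZFC.

\begin{notation}
Countable sets may be finite or empty. An expression is defined only if all its
subexpressions are. The equation $e=e'$ asserts that both sides are defined and
equal. We write $e\sqsubseteq e'$ if $e=e'$ holds whenever $e$ is defined, and
$e\simeq e'$ if both $e\sqsubseteq e'$ and $e'\sqsubseteq e$.
\end{notation}

\subsection{Definitions}

\begin{definition}[$\Sigma$-monoid]
A \emph{$\Sigma$-monoid} is a set with a partial operation $\sum$ on its
countable families such that:
\begin{itemize}
\item[(S1)] the empty family has a sum, written $0$, and a family with a single
member $x$ has sum $x$;
\item[(S2)] $\sum_{i\in I}x_i\simeq\sum_{j\in J}\sum_{i\in p^{-1}(j)}x_i$ for
every function $p\colon I\to J$ between countable sets.\footnote{In \cite{TA}
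only $\omega$-indexed sums are primitive, with axioms for a single nonzero term,
for rearranging terms and zeros, and for regrouping along
$\omega\cong\omega\times\omega$. The first two follow from (S1) and (S2) with
$p$ injective, and the third is a case of (S2). Conversely, padding the family,
the set $J$ and the fibres of $p$ with zeros reduces (S2) to those axioms.
So the two definitions agree.}
\end{itemize}
\end{definition}

By (S2), one may reindex a sum, insert zeros, flatten a double sum and exchange
the order of summation, without affecting definedness or value.

\begin{definition}[$\Sigma$-semiring, module, linear map]
A \emph{$\Sigma$-semiring} is a $\Sigma$-monoid $R$ with a total, associative
and commutative multiplication with unit $1$, satisfying
\begin{equation}\tag{D}
  \textstyle \bigl(\sum_i r_i\bigr)\bigl(\sum_j x_j\bigr)
  \;\sqsubseteq\; \sum_i\sum_j r_i x_j .
\end{equation}
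An \emph{$R$-module} is a $\Sigma$-monoid $M$ with a total action
$R\times M\to M$ satisfying $1x=x$, $(rs)x=r(sx)$, and (D) for $r_i\in R$ and
$x_j\in M$. A function $f$ between modules is \emph{linear} if $f(rx)=rf(x)$ and
$f(\sum_i x_i)\sqsubseteq\sum_i f(x_i)$. Modules and linear maps form the
category $\Mod$.
\end{definition}

Empty families are allowed here, so $0x=r0=0$ and $f(0)=0$. From now on $R$ is
an arbitrary fixed $\Sigma$-semiring. A typical example is $[0,1]$, where a sum
is undefined if it exceeds $1$.

\subsection{Products, closed subsets and spans}

A subset of a module is \emph{closed} if it is stable under the action and
contains every defined sum of its members, including $0$. For a function
$v\colon X\to M$, let $\Span(v)$ be the set of all defined sums
$\sum_i r_i\,v(x_i)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item A cartesian product of modules, with coordinatewise operations, is a
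module and is a product in $\Mod$. Here a sum is defined when it is defined in
every coordinate.
\item A closed subset of a module $M$ is a module under the operations of $M$.
\item $\Span(v)$ is closed and contains $v(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An expression in sums and the action is defined in a product exactly when it is
defined in each coordinate. With arguments in a closed subset, it is defined
there exactly when it is defined in $M$. In both cases the values correspond, so
the axioms are inherited. A function into a product is linear exactly when its
components are. This proves (1) and (2). For (3), use (D) for the action, (S2)
to flatten a sum of sums, and $v(x)=1v(x)$.
\end{proof}

\section{Presenting Modules}

This section constructs the module presented by given generators and relations.
Everything that follows is an application of it.

A \emph{combination} over a set $X$ is a family $(r_i,x_i)_{i\in I}$ in
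$R\times X$ with $I\subseteq\omega$. A \emph{relation} over $X$ consists of an
element $x\in X$ and a combination, and is written $x\doteq\sum_i r_ix_i$. We
abbreviate the one-term relation $x\doteq 1y$ to $x\doteq y$. Note that the
relations over $X$ form a set. A \emph{solution} of a set $E$ of relations in a
module $N$ is a function $v\colon X\to N$ such that
$v(x)=\sum_i r_i\,v(x_i)$ for every relation in $E$.

For a module $M$, let $E_M$ be the set of relations over $M$ that are true in
$M$. Then \emph{a function $M\to N$ is linear if and only if it is a solution of
$E_M$}: the one-term relations describe the action, and those with all $r_i=1$
describe the sums.

\begin{lemma}\label{lem:pres}
For every set $E$ of relations over a set $X$, there are a module $\pres XE$ and
a solution $x\mapsto[x]$ in it with the following properties.
\begin{enumerate}
\item Every element of $\pres XE$ is a sum $\sum_i r_i[x_i]$.
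\item For every solution $w\colon X\to N$ there is a unique linear map
$h\colon\pres XE\to N$ with $h[x]=w(x)$ for all $x\in X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa$ be the number of combinations over $X$. Choose a set of solutions
$v_k\colon X\to N_k$ that contains, up to isomorphism, every solution in a module
with at most $\kappa$ elements. Together they form a solution
$v\colon X\to\prod_k N_k$. Put $\pres XE=\Span(v)$ and $[x]=v(x)$. By
Lemma~\ref{lem:basic} this is a solution in a module, and (1) holds.

A solution $w$ in $N$ is also a solution in $\Span(w)$, which has at most
$\kappa$ elements. It is therefore isomorphic to some $v_k$, and the composite
$\Span(v)\to N_k\cong\Span(w)\subseteq N$ is the required $h$. Uniqueness
follows from (1).
\end{proof}

\section{Structures on the Category of Modules}

This section establishes the three parts of the theorem in turn.
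Section~\ref{sec:lp} is not used in the other two subsections.

\subsection{Local presentability}\label{sec:lp}

We recall the terminology of \cite{AR}. A poset is \emph{$\aleph_1$-directed} if
each countable subset has an upper bound. An object $P$ is
\emph{$\aleph_1$-presentable} if $\Hom(P,-)$ preserves $\aleph_1$-directed
colimits. A category is \emph{locally $\aleph_1$-presentable} if it is cocomplete
and every object is an $\aleph_1$-directed colimit of objects from one fixed set
of $\aleph_1$-presentable objects.

\begin{lemma}\label{lem:countable}
If $X$ and $E$ are countable, then $\pres XE$ is $\aleph_1$-presentable.
\end{lemma}
\begin{proof}
Let $(M_d)_d$ be an $\aleph_1$-directed diagram of modules, and let
$u_d\colon M_d\to M$ be its colimit in sets. Put $r\,u_d(x)=u_d(rx)$. Declare
$\sum_i y_i=y$ in $M$ if this is the image under some $u_d$ of an equation
$\sum_i x_i=x$ that holds in $M_d$. We have the following lifting property.
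\begin{itemize}
\item[(L)] Take countably many elements of $M$ and countably many true
statements about them, of the forms $y=ry'$ and $y=\sum_i y_i$. Then one can
choose one representative of each element, all in the same $M_d$, so that the
statements hold for the representatives.
\end{itemize}
Indeed, each element and each statement lifts to some stage, and the connecting
maps carry all these lifts to a common stage. There an element has countably many
competing representatives, any two of which become equal later. Pass to an upper
bound of these countably many later stages.

Applied to $\sum_i y_i=y$ and $\sum_i y_i=y'$, (L) gives $y=y'$. So $\sum$ is a
partial operation on $M$, preserved by each $u_d$, and the empty sum is defined.
The remaining module axioms consist of assertions $e\sqsubseteq e'$ with
countably many variables and subexpressions. If $e$ is defined in $M$, apply (L)
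to the values of the variables and of the subexpressions of $e$. Then $e$ is
defined in some $M_d$, so $e=e'$ there, and $u_d$ carries this equation to $M$.
Hence $M$ is a module. It is the colimit in $\Mod$: the function induced by a
cocone is linear, since each sum and scalar multiple in $M$ comes from a stage.

Now $\Hom(\pres XE,N)$ is the set of solutions of $E$ in $N$. A solution $v$ in
$M$ lifts to a solution in some $M_d$, by (L) applied to the elements $v(x)$ and
the terms $r_i\,v(x_i)$ of the relations. Two functions $X\to M_d$ that agree in
$M$ agree at some later stage, because $X$ is countable. These two facts say that
$\Hom(\pres XE,-)$ preserves the colimit.
\end{proof}

\begin{proposition}\label{prop:lp}
$\Mod$ is locally $\aleph_1$-presentable.
\end{proposition}
\begin{proof}
Given a small diagram $(M_d)_d$, take the disjoint union of the $M_d$ as
generators. As relations take all the $E_{M_d}$, together with $x\doteq h(x)$ for
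each arrow $h$ of the diagram. Solutions are exactly cocones, so the presented
module is a colimit.

Up to isomorphism, the modules of Lemma~\ref{lem:countable} form a set. Given
$M$, consider the pairs $(X,E)$ where $X\subseteq M$ is countable and
$E\subseteq E_M$ is a countable set of relations over $X$. They are
$\aleph_1$-directed by inclusion. A cocone from the modules $\pres XE$ to $N$ is
a compatible family of solutions. Every element of $M$ and every relation of
$E_M$ occurs in some pair, so such a family is the same as a solution of $E_M$,
that is, a linear map $M\to N$. Thus $M$ is the colimit of these modules.
\end{proof}

\subsection{Tensor product and linear function space}\label{sec:tensor}

\begin{lemma}
The linear maps $M\to N$ form a closed subset of the power $N^M$, and hence a
module $M\multimap N$.
\end{lemma}
\begin{proof}
If $f$ is linear, so is $rf$, by (D) and the commutativity of $R$. Suppose that
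the $f_j$ are linear and $f=\sum_j f_j$ is defined in $N^M$. If
$x=\sum_i r_ix_i$ in $M$, then
\[
  \textstyle f(x)=\sum_j\sum_i r_if_j(x_i)=\sum_i\sum_j r_if_j(x_i)
  =\sum_i r_if(x_i).
\]
The second step is (S2), and the third is (D) applied to the defined sums
$f(x_i)=\sum_j f_j(x_i)$. So $f$ is linear.
\end{proof}

A function of several arguments is \emph{multilinear} if it is linear in each
argument separately. Let $M\otimes N$ be the module presented by the generators
$M\times N$ and the relations
\[
  \textstyle (x,y)\doteq\sum_i r_i(x_i,y)\ \text{ if } x=\sum_i r_ix_i,
  \qquad
  (x,y)\doteq\sum_i r_i(x,y_i)\ \text{ if } y=\sum_i r_iy_i .
\]
The solutions are exactly the bilinear maps. We write $x\otimes y$ for $[(x,y)]$.
In Lemma~\ref{lem:pres}(1) we may absorb the scalars into the first factors and
pad with $0\otimes0=0$. Hence
\begin{equation}\label{eq:pure}
  \text{every element of $M\otimes N$ is a sum }
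  \textstyle\sum_{i<\omega}x_i\otimes y_i .
\end{equation}

\begin{proposition}\label{prop:smcc}
$(\Mod,\otimes,R,\multimap)$ is a symmetric monoidal closed category.
\end{proposition}
\begin{proof}
The rule $(f\otimes g)(x\otimes y)=f(x)\otimes g(y)$ makes $\otimes$ a bifunctor.
The operations of $N\multimap P$ are pointwise, so a multilinear map into
$N\multimap P$ is the same as a multilinear map into $P$ with one more argument,
taken from $N$. In particular there is a natural bijection
$\Hom(M\otimes N,P)\cong\Hom(M,N\multimap P)$, both sides being the bilinear
maps.

More generally, in any multilinear map an argument from $M\otimes N$ can be
traded for two arguments from $M$ and $N$: curry all the other arguments, and use
the universal property of $M\otimes N$. By induction, every bracketing of
$M_1\otimes\dots\otimes M_n$ represents the multilinear maps on
$M_1\times\dots\times M_n$ through its pure tensors. This gives isomorphisms
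\[
  \alpha\colon(x\otimes y)\otimes z\mapsto x\otimes(y\otimes z),
  \qquad
  \sigma\colon x\otimes y\mapsto y\otimes x .
\]
The action is bilinear, so it induces $\lambda\colon R\otimes M\to M$, whose
inverse is $x\mapsto1\otimes x$ because $r\otimes x=1\otimes rx$. The right
unitor is $\lambda\sigma$. Each naturality or coherence condition compares two
linear maps out of a bracketed product. They agree on pure tensors by the
formulas just given (for the triangle, by $rx\otimes y=x\otimes ry$), so they are
equal.
\end{proof}

\subsection{The cofree exponential}\label{sec:exp}

By a \emph{comonoid} we mean a cocommutative one: a module $C$ with linear maps
$\delta_C\colon C\to C\otimes C$ and $\varepsilon_C\colon C\to R$ such that
\begin{equation}\label{eq:laws}
  \alpha(\delta_C\otimes\id)\delta_C=(\id\otimes\delta_C)\delta_C,\qquad
  \lambda(\varepsilon_C\otimes\id)\delta_C=\id,\qquad
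  \sigma\delta_C=\delta_C .
\end{equation}
Fix a module $A$. A \emph{comonoid over $A$} is a comonoid $C$ with a linear map
$f_C\colon C\to A$. A \emph{morphism} $h\colon C\to D$ of these is a linear map
with
\begin{equation}\label{eq:morphism}
  \delta_Dh=(h\otimes h)\delta_C,\qquad \varepsilon_Dh=\varepsilon_C,\qquad
  f_Dh=f_C .
\end{equation}
A \emph{cofree} comonoid on $A$ is a terminal object of this category.

\begin{definition}[Marked comonoid, tree]
A \emph{marking} of a comonoid $C$ over $A$ is a function $C\times\omega\to C$,
written $(c,n)\mapsto c.n$, such that
\[
  \textstyle\delta_C(c)=\sum_{i<\omega}c.(2i)\otimes c.(2i+1)
  \qquad\text{for all } c\in C .
\]
Markings exist by \eqref{eq:pure}. A \emph{marked comonoid} is a comonoid over
$A$ together with a marking. Its morphisms are those of \eqref{eq:morphism}; they
are \emph{not} required to respect markings.

For a finite word $w=n_1\cdots n_k\in\omega^*$, put
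$c.w=(\cdots(c.n_1)\cdots).n_k$. The \emph{tree} of $c$ is the function
\[
  \tau_C(c)\colon\omega^*\longrightarrow R\times A,\qquad
  w\longmapsto\bigl(\varepsilon_C(c.w),\,f_C(c.w)\bigr).
\]
\end{definition}

For $t\colon\omega^*\to R\times A$, let $t.n$ be the subtree $w\mapsto t(nw)$.
Directly from the definition,
\begin{equation}\label{eq:subtree}
  \tau_C(c).n=\tau_C(c.n).
\end{equation}

Let $T\subseteq(R\times A)^{\omega^*}$ consist of the trees of all elements of
all marked comonoids. Let $E$ consist of the following relations over $T$:
\begin{itemize}
\item[(E1)] $\tau_C(c)\doteq\sum_i r_i\,\tau_C(c_i)$, whenever
$c=\sum_i r_ic_i$ in a marked comonoid $C$;
\item[(E2)] $\tau_C(c)\doteq\tau_D(h(c))$, whenever $h\colon C\to D$ is a
morphism of marked comonoids and $c\in C$.
\end{itemize}
Although marked comonoids form a proper class, $T$ and $E$ are sets, each being a
definable subset of a set. We define
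\[
  \bA=\pres TE,\qquad q_C\colon C\to\bA,\quad q_C(c)=[\tau_C(c)].
\]
By (E1), each $q_C$ is linear. By (E2),
\begin{equation}\label{eq:cocone}
  q_D\,h=q_C\qquad\text{for every morphism } h\colon C\to D .
\end{equation}
Every generator lies in the image of some $q_C$. Hence the $q_C$ are
\emph{jointly epic}: linear maps out of $\bA$ that agree after composition with
every $q_C$ are equal.

\begin{lemma}\label{lem:structure}
The module $\bA$ is a comonoid over $A$ in such a way that every $q_C$ is a
morphism.
\end{lemma}
\begin{proof}
Suppose that we are given linear maps $g_C\colon C\to N$, one for each marked
comonoid, such that
\begin{itemize}
\item[(i)] $g_C(c)$ depends only on the tree $\tau_C(c)$, and not otherwise on
$C$ or $c$;
\item[(ii)] $g_Dh=g_C$ for every morphism $h\colon C\to D$.
\end{itemize}
By (i), $\tau_C(c)\mapsto g_C(c)$ is a function $T\to N$. It satisfies (E1) by
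linearity and (E2) by (ii). So Lemma~\ref{lem:pres} gives a linear map
$g\colon\bA\to N$ with $gq_C=g_C$ for all $C$.

We apply this three times. The families $\varepsilon_C$ and $f_C$ satisfy (i)
because their values form the label at the root, and (ii) by
\eqref{eq:morphism}. The third family is
$g_C=(q_C\otimes q_C)\delta_C\colon C\to\bA\otimes\bA$. For $t=\tau_C(c)$, the
linearity of $q_C\otimes q_C$ and \eqref{eq:subtree} give
\[
  \textstyle g_C(c)=\sum_{i<\omega}[t.(2i)]\otimes[t.(2i+1)] .
\]
In particular this sum is defined, and (i) holds. Condition (ii) holds because
$g_Dh=(q_Dh\otimes q_Dh)\delta_C=g_C$ by \eqref{eq:morphism} and
\eqref{eq:cocone}. We obtain linear maps $\varepsilon$, $f$ and $\delta$ on $\bA$
with
\[
  \delta q_C=(q_C\otimes q_C)\delta_C,\qquad
  \varepsilon q_C=\varepsilon_C,\qquad fq_C=f_C .
\]
These are the equations \eqref{eq:morphism} for $q_C$.

The laws \eqref{eq:laws} can be checked after composition with each $q=q_C$.
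There they follow from the laws in $C$ and naturality:
\begin{align*}
  \alpha(\delta\otimes\id)\delta q
  &=(q\otimes(q\otimes q))\,\alpha(\delta_C\otimes\id)\delta_C
   =(q\otimes(q\otimes q))(\id\otimes\delta_C)\delta_C
   =(\id\otimes\delta)\delta q,\\
  \lambda(\varepsilon\otimes\id)\delta q
  &=q\,\lambda(\varepsilon_C\otimes\id)\delta_C=q,\\
  \sigma\delta q&=(q\otimes q)\,\sigma\delta_C=(q\otimes q)\delta_C=\delta q.
  \qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:cofree}
$\bA$ is the cofree comonoid on $A$.
\end{proposition}
\begin{proof}
Choose a marking of $\bA$ itself, which gives a linear map
$q_{\bA}\colon\bA\to\bA$. Each $q_C$ is a morphism, so $q_{\bA}\,q_C=q_C$ by
\eqref{eq:cocone}. As the $q_C$ are jointly epic, $q_{\bA}=\id$.

Now let $C$ be any comonoid over $A$, and mark it. Then $q_C\colon C\to\bA$ is a
morphism, and every morphism $h\colon C\to\bA$ satisfies $h=q_{\bA}\,h=q_C$ by
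\eqref{eq:cocone}.
\end{proof}

\begin{theorem}[Tsukada and Asada]\label{thm:main}
Let $R$ be any $\Sigma$-semiring. Then $\Mod$ is locally $\aleph_1$-presentable
and symmetric monoidal closed, and the forgetful functor from its cocommutative
comonoids has a right adjoint. Thus $\Mod$ is a Lafont model of intuitionistic
linear logic.
\end{theorem}
\begin{proof}
The first two claims are Propositions~\ref{prop:lp} and~\ref{prop:smcc}.
Proposition~\ref{prop:cofree} gives a universal arrow $f\colon\bA\to A$ from the
forgetful functor to each $A$, which is to say a right adjoint. Products exist by
Lemma~\ref{lem:basic}.
\end{proof}

\begin{remark}
Since $q_{\bA}=\id$, every element of $\bA$ is the class of a single tree. So
$\bA$ is a quotient of the set $T$, and it has at most $|R\times A|^{\aleph_0}$
elements.
\end{remark}

\section{Conclusion and Future Work}

Colimits, tensor products and cofree comonoids in $\Mod$ all come from
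Lemma~\ref{lem:pres}, by three choices of generators and relations. For the
exponential, the only further fact needed about the monoidal structure is
\eqref{eq:pure}. The argument of Section~\ref{sec:exp} therefore also applies,
with finitely supported sums, to modules over an ordinary commutative ring, where
it recovers the cofree coalgebras of Barr~\cite{Barr74}.

Our presentation does not give a practical test for when two trees name the same
element of $\bA$. The classical models of \cite[Section~5]{TA}, which we have not
treated, need finer information of this kind, namely a basis of $\bA$. It would
be interesting to read such a basis off the trees when $A$ has one.

\end{document}
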